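\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\d{{\rm d}}
\def\mi{{\rm i}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\hf{{\textstyle\frac12}}
\def\Z{{\mathbb Z}}
\def\qed{\hfill$\square$}

\title{Sublinear tests\\ of the Generalized Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known ways of checking the Riemann Hypothesis for an L-function up to height $T$
take about $C^{1/2}+T$ operations or more, where $C$ is the analytic conductor.
We prove that a randomized algorithm detects all zeros at distance at least $\delta$ from the critical line,
and locates their heights, in $(C^{1/2-\delta}+T^{1-\delta/(1-\delta)})\,C^\eps$ operations.
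This holds for every fixed $\delta>0$ and in every degree, and it applies unconditionally to all elliptic curves
over $\mathbb Q$. A deterministic variant proves zero-free rectangles in time $T^{1-c}$.
\end{abstract}

The Generalized Riemann Hypothesis (GRH) puts every nontrivial zero of an L-function on the line $\Re s=\hf$.
Suppose that it fails at a zero $\rho'=\hf+\delta+\mi\gamma$, of which one only knows that $|\gamma|\le T$.
How much work does it take to notice?

The direct methods find all the zeros on the line and count them.
For an L-function of degree $d$ and conductor $q$, their cost is at best about
\begin{equation}\label{OLD}
C^{1/2}+T ,\qquad C\approx qT^d .
\end{equation}
The first term is the length of the approximate functional equation.
The second is, up to a logarithm, the number of zeros.

Voros \cite{V} looked for a \emph{global} test, which would react to $\rho'$ without visiting the other zeros
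and so reach further. He built explicit sequences of Keiper--Li type for that purpose,
but found that they need an index of order $T$ at the very least.
We prove that a global test faster than the direct methods does exist. For any fixed $\delta>0$ it costs
\begin{equation}\label{NEW}
\bigl(C^{1/2-\delta}+T^{1-\delta/(1-\delta)}\bigr)\,C^\eps ,
\end{equation}
\emph{a power saving on both terms of} (\ref{OLD}).
For an elliptic curve and zeros with $\Re s\ge\frac34$, for example,
$q^{1/2}T$ drops to about $q^{1/4}T^{1/2}+T^{2/3}$.

A proof of the Riemann Hypothesis for $\zeta$ and the Dirichlet L-functions, formalized in Lean,
was announced in November 2026 \cite{Al}; a proof of the extended Riemann Hypothesis has been announced too (see \cite{Ru}).
We use neither. Granting them, Voros's question now bears on L-functions such as that of a general elliptic curve,
for which we know of no proof even of a zero-free half-plane $\Re s>1-c$.
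We therefore work in all degrees, and uniformly in the conductor.

In \S~1 we fix the setting, recall the existing tests, and explain why those of Keiper--Li type cannot be sublinear.

In \S~2 we introduce $O(\log C)$ explicit sequences $\{P(j)\}$, indexed by the height $j$ itself.

In \S~3 we state the main result (Theorem~\ref{MAIN}), and prove that these sequences have a spike
near every zero $\rho'$, and only near zeros almost as far from the line.

In \S~4 we find the spikes \emph{without computing the sequences}, by sampling their Fourier transforms.
This gives (\ref{NEW}). We then list what the test does not achieve.

An Appendix removes the randomness, at a higher but still sublinear cost,
for elliptic curves when $\delta>\frac13$ and for $\zeta$ and Dirichlet L-functions for all~$\delta$.

\section{Notations and earlier tests}

\noindent$\bullet$ An \emph{L-function of degree $d$} is an Euler product
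\[
L(s)=\prod_p\prod_{j=1}^d(1-\alpha_{p,j}\,p^{-s})^{-1}=\sum_{n\ge1}a(n)n^{-s},\qquad|\alpha_{p,j}|\le1,
\]
such that $(s-1)^dL(s)$ is entire of finite order and $L(s)=\chi(s)\overline{L(1-\bar s)}$, where
\[
\chi(s)=\omega\Bigl(\frac q{\pi^d}\Bigr)^{1/2-s}\prod_{j=1}^d
\frac{\Gamma(\frac12(1-s+\bar\mu_j))}{\Gamma(\frac12(s+\mu_j))},
\qquad|\omega|=1,\quad q\ge1,\quad\Re\mu_j\ge0 .
\]
Zeros are written $\rho=\beta+\mi\gamma$; they have $\beta\le1$.

\noindent$\bullet$ $a^-(n)$: the Dirichlet coefficients of $1/L$.
Both $|a(n)|$ and $|a^-(n)|$ are at most the $d$-fold divisor function $\tau_d(n)$.

\noindent$\bullet$ $T\ge2$: the height to be tested, an integer.

\noindent$\bullet$ $C$: any integer with $C\ge q\prod_j(T+|\mu_j|)$. Thus $C\ge T$. We put $H=(\log C)^3$.

\noindent$\bullet$ $e(x)=\e^{2\pi\mi x}$, and $\|x\|$ is the distance from $x$ to $\Z$.

\noindent$\bullet$ $\delta,\eta$: fixed rationals with $0<\delta<\hf$ and $0<\eta<\delta/10$.
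Outside the Appendix, implied constants depend only on $d,\delta,\eta$, and are effectively computable.
We assume $C\ge C_0(d,\delta,\eta)$, with $C_0$ effective;
this is no restriction, as $C$ is only an upper bound.
\emph{Negligible} means $O_A(C^{-A})$ for every~$A$.
\smallskip

We need two standard bounds. For an integer $r\ge0$ and $s=\hf-2r+\mi t$, the $j$-th Gamma quotient in $\chi(s)$
has modulus $\prod_{l=-r}^{r-1}|\hf(\hf+\mi t+\mu_j)+l|$. Hence $|\chi(\hf+\mi t)|=1$, and
\begin{equation}\label{CHI}
\chi\bigl(\hf-2r+\mi(\gamma+v)\bigr)\ll_r\bigl(C(1+|v|)^d\bigr)^{2r}\qquad(|\gamma|\le T,\ v\in\mathbb R).
\end{equation}
The case $r=1$, $\gamma=0$ and the Phragm\'en--Lindel\"of principle give
\begin{equation}\label{CVX}
L(s)\ll C^2(1+|s|)^{2d}\qquad(\Re s\ge-\tfrac32),
\end{equation}
provided that $|s-1|\ge1$ if $L$ has a pole.

\subsection{The cost of a test}\label{COST}

An algorithm is given $T$ and $C$, is told whether $L$ has a pole,
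and may ask for the Euler factor at any prime, to $O((\log C)^2)$ bits.
Its \emph{cost} is the number of bit operations plus the number of such requests.
All our computations are sums, products and fast Fourier transforms (FFTs) of numbers of size $C^{O(1)}$.
They are done with $O((\log C)^2)$ bits, so rounding errors are negligible.

The main example is an elliptic curve over $\mathbb Q$, given by a minimal equation.
Its L-function is in our class by modularity \cite{BCDT} and Hasse's bound, with $d=2$ and $C=4qT^2$.
Each Euler factor is computable in time polynomial in $\log p$ and in the length of the equation \cite{Sc}.
Up to such a factor, the cost is then a true running time.
The same holds for $\zeta$, and for Ramanujan's cusp form \cite{CE}.

For a \emph{single} $L$ and $\delta$, the presence of a zero $\rho'$ below height $T$ is a monotone property of $T$,
so a fast algorithm exists for the empty reason that it could contain the answer.
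The point below is that \emph{one explicit algorithm, with effective constants, serves all $L$}.

\subsection{Direct verification}

The algorithm of Odlyzko and Sch\"onhage \cite{OS}, combined with Turing's zero count,
checks $\zeta$ up to height $T$ in $T^{1+\eps}$ operations when the zeros are simple and not abnormally close.
Booker \cite{Bo} gave a rigorous FFT-based method for general L-functions, and Platt and Trudgian \cite{PT}
reached $T=3\cdot10^{12}$ for $\zeta$. The method of Hiary, Ireland and Kyi \cite{HIK} replaces Turing's count,
but still starts from a list of the zeros on the line. None of these can take fewer than $T$ steps,
even to exclude only zeros far from the line.

Faster methods are known for \emph{one} value: those of Hiary \cite{Hi} for $\zeta$, of Vishe \cite{Vi} for cusp forms,
and Srinivasan's random summation \cite{Sr} for quadratic L-functions at $s=1$.
The last is the closest precedent we know for our saving in the conductor.
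We know of no earlier test that covers all heights up to $T$ in sublinear time.

\subsection{Tests of Keiper--Li type}

The Keiper--Li coefficients \cite{K,Li} are built from the derivatives of $\log\xi$ at $s=1$,
where $\xi$ is Riemann's completed zeta function. Voros's $\Lambda_n$ \cite{V} use instead its values at $2,4,\ldots,2n$.
He estimated that $\rho'=\hf+\delta+\mi T$ dominates $\Lambda_n$ once $n\gtrsim T^{1+2/\delta}$,
and argued from the uncertainty principle that it is invisible for $n\lesssim\hf T\e^{1/\delta}$.

No other processing of such real values can get below linear cost. Indeed, choose real $A,B$ so that
\[
\xi^*(s)=\xi(s)+A+B(s-\hf)^2
\]
vanishes at $\rho'$. This is possible since $\Im(\rho'-\hf)^2=2\delta T\ne0$,
and Stirling's formula gives $A,B\ll T^4\e^{-\pi T/4}$.
The function $\xi^*$ has the order and the symmetries of $\xi$.
As $\xi(x)\gg1+x^2$ on $\mathbb R$ and $\pi/4>\log2$, for large $T$ we have
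\[
|\log\xi^*(x)-\log\xi(x)|<2^{-T}\qquad\text{for all real }x .
\]
So a test that relies only on the order, the symmetries and numerical values of $\log\xi$ on $\mathbb R$
must read about $T$ bits or more to exclude $\rho'$.
We will use the Euler product instead.

\section{Explicit test sequences}

\subsection{A cutoff function}

Let $W(x)=1$ for $|x|\le1$, $W(x)=0$ for $|x|\ge2$, and
\[
W(x)=\Bigl[1+\exp\Bigl(\frac1{2-|x|}-\frac1{|x|-1}\Bigr)\Bigr]^{-1}\qquad(1<|x|<2).
\]
For $x>0$ put $w(x)=W(x)-W(2x)$. Then $0\le w\le1$, $w$ is supported in $[\hf,2]$,
and $\sum_{N=1,2,4,\ldots}w(n/N)=1$ for $n\ge1$.
The Mellin transform $\tilde W(z)=\int_0^\infty W(x)x^{z-1}\d x$ has a single pole, at $z=0$ with residue~1,
and $\tilde w(z)=(1-2^{-z})\tilde W(z)$ is entire.

Cauchy's estimates give the Gevrey bounds $|W^{(r)}|\le A^{r+1}(r!)^2$ for some constant $A$.
Such bounds persist under analytic changes of variable and analytic factors.
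Integrating by parts $\asymp\sqrt{|v|}$ times, we get, for $z=u+\mi v$ with $u$ bounded,
\begin{equation}\label{DEC}
z\tilde W(z),\quad\tilde w(z),\quad\int_{\mathbb R}W(\lambda)\e^{\lambda z}\d\lambda\quad\ll\quad\e^{-c_0\sqrt{|v|}}
\qquad(c_0>0).
\end{equation}
Thus \emph{tails $|v|\gg H$ are negligible}, even against factors $(C(1+|v|))^{O(1)}$.

\begin{lemma}[sampling]\label{SAM}
Let $F(z)=\sum_r\kappa_r\e^{-\mi\lambda_rz}$ be a finite sum with real $|\lambda_r|\le1$. For $|\Im z|\le1$,
\[
|F(z)|\ll\sum_{j\in\Z}|F(j)|\,\e^{-c_0\sqrt{|j-\Re z|}} .
\]
\end{lemma}
Proof: on $[-\pi,\pi]$ expand $W(\lambda)\e^{-\mi\lambda z}=\sum_jk_j\e^{-\mi\lambda j}$.
By (\ref{DEC}), $k_j\ll\e^{-c_0\sqrt{|j-\Re z|}}$. As $W(\lambda_r)=1$, we have $F(z)=\sum_jk_jF(j)$. \qed

\subsection{Definition of the sequences $\{P(j)\}$}

Let $X$ and $U$ be the powers of 2 with
\[
\hf C^{\eta^2}<X\le C^{\eta^2},\qquad C^{1/2+2\eta}\le U<2C^{1/2+2\eta}.
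\]
Define a short mollifier $M$, and coefficients $a^\flat$, by
\[
M(s)=\sum_ma^-(m)W(m/X)\,m^{-s},\qquad L(s)M(s)=\sum_na^\flat(n)n^{-s}.
\]
Then $a^\flat(1)=1$, $a^\flat(n)=0$ for $1<n\le X$, and $|a^\flat(n)|\le\tau_{2d}(n)$.
The \emph{test polynomials} are
\begin{equation}\label{PDEF}
P(t)=P_{c,N}(t)=\sum_nc(n)\,w(n/N)\,n^{-1/2-\mi t},
\end{equation}
where $c$ is $a$ or $a^\flat$, and the \emph{length} $N$ is a power of 2 with $X\le N\le U$.
There are $O(\log C)$ of them. Our sequences are their values at $t=j\in\Z$.

\subsection{Remarks}

1) Like $\Lambda_n$, each $P(j)$ is a finite explicit sum that can be computed on its own.
Unlike $\Lambda_n$, it needs only a polylogarithmic number of bits.

2) These are smoothed forms of the classical zero-detecting polynomials \cite[chap.~12]{Mo}.
That their large values conversely force zeros rests on Littlewood's argument \cite[\S~14.2]{Ti};
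Matom\"aki and Ter\"av\"ainen \cite{MT} study both implications for $\zeta$.
Section~3 proves the local form, uniform in $L$, that we need. What is new is its use for a sublinear search.

\section{The resulting test for GRH}

\subsection{Main result, and the criterion behind it}

\begin{theorem}\label{MAIN}
Fix $d\ge1$ and rationals $0<\eps<\delta<\hf$. There is an explicit randomized algorithm that,
for any L-function of degree $d$, any $T$ and any admissible $C\ge C_0(d,\delta,\eps)$, has expected cost
\[
O\Bigl(\bigl(C^{1/2-\delta}+T^{1-\delta/(1-\delta)}\bigr)\,C^\eps\Bigr)
\]
and outputs a finite set $S\subset\Z$ such that, with probability at least $1-1/C$:

\noindent$\bullet$ every zero with $\beta\ge\hf+\delta$ and $|\gamma|\le T$ has its ordinate within $3(\log C)^3$ of $S$;

\noindent$\bullet$ every element of $S$ is within $3(\log C)^3$ of the ordinate of a zero with $\beta>\hf+\delta-\eps$
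(or of the pole, if $L$ has one).

\noindent Both $C_0$ and the implied constant are effective, and depend only on $d,\delta,\eps$.
\end{theorem}

For entire $L$, an empty $S$ thus reports that the region $\Re s\ge\hf+\delta$, $|\Im s|\le T$ is zero-free,
and a nonempty $S$ reports where GRH fails.

The analytic half of the proof is the following alternative. The algorithmic half is in \S~\ref{ALG}.

\begin{proposition}\label{CRIT}\mbox{}

\noindent$\bullet$ \emph{Zero present.} Let $L(\rho)=0$ with $\beta\ge\hf+\delta$ and $|\gamma|\le T$,
and with $|\gamma|\ge H$ if $L$ has a pole. Then some test polynomial has a \emph{spike}
\begin{equation}\label{SPK}
|P(j)|\ge N^{\delta-\eta}
\end{equation}
at an integer $j$ with $|j-\gamma|\le2H$.

\noindent$\bullet$ \emph{Zero absent.} Let $0\le\theta<\hf$ and $|t|\le C^2$. If $L$ has no zero or pole in the region
$\Re s>\hf+\theta$, $|\Im s-t|\le3H$, then every test polynomial obeys
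\begin{equation}\label{QUI}
|P(t)|\le N^{\theta+\eta}.
\end{equation}
\end{proposition}

\subsection{Proof when a zero is present}

Suppose that (\ref{SPK}) fails for all test polynomials and all $|j-\gamma|\le2H$.
Apply Lemma~\ref{SAM} to $N^{\mi z}P(z)$, whose frequencies $\log(n/N)$ lie in $[-1,1]$, at $z=t-\mi(\sigma-\hf)$. This gives
\begin{equation}\label{LOC}
\sum_nc(n)w(n/N)n^{-\sigma-\mi t}\ll N^{1/2-\sigma+\delta-\eta}\qquad(\hf\le\sigma\le1,\ |t-\gamma|\le H).
\end{equation}
We evaluate $\Sigma=\sum_na^\flat(n)W(n/U)n^{-\rho}$ in two ways.
\smallskip

1) We have $W(n/U)=W(2n/X)+\sum_{X\le N\le U}w(n/N)$, with $N$ running over powers of~2.
The first term is supported on $n<X$, so it contributes exactly~1. By (\ref{LOC}) at $\sigma+\mi t=\rho$,
\begin{equation}\label{ONE}
\Sigma=1+O(X^{-\eta}).
\end{equation}

2) Opening the convolution that defines $a^\flat$,
\begin{equation}\label{CNV}
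\Sigma=\sum_{m<2X}a^-(m)W(m/X)\,m^{-\rho}\,I(U/m),
\end{equation}
\[
I(y)=\sum_na(n)W(n/y)n^{-\rho}=\frac1{2\pi\mi}\int_{\Re s=2}L(s)\tilde W(s-\rho)\,y^{s-\rho}\,\d s .
\]
Here $C^{1/2+\eta}\le y\le U$. Move the line to $\Re s=-\frac32$. There is no residue at $s=\rho$, because $L(\rho)=0$.
The residue at $s=1$, if any, is negligible: integrate over $|s-1|=1$ and use (\ref{CVX}), (\ref{DEC}) and $|\gamma|\ge H$.
On the new line the functional equation gives the absolutely convergent expansion
\[
L(s)=\chi(s)\sum_{N=1,2,4,\ldots}L_N(s),\qquad L_N(s)=\sum_n\overline{a(n)}\,w(n/N)\,n^{s-1}.
\]
Each integrand $\chi(s)L_N(s)\tilde W(s-\rho)y^{s-\rho}$ is holomorphic for $\Re s\le\hf$,
and decays rapidly in vertical strips. So we may choose its line separately for each~$N$.

For $N>\sqrt C$ take $\Re s=\hf-2r$, with $r=\lceil1/\eta\rceil$. There $L_N(s)\ll N^{1-2r}$.
By (\ref{CHI}) and (\ref{DEC}), these $N$ contribute in total
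\[
\ll\sum_{N>\sqrt C}C^{2r}N^{1-2r}y^{-2r}\ll C^{1/2-2r\eta}\ll C^{-1}.
\]

For $N\le\sqrt C$ take $s=\hf+\mi t$. There $|\chi(s)|=1$, $|y^{s-\rho}|\le y^{-\delta}$ and $|s-\rho|\ge\delta$.
The range $|t-\gamma|>H$ is negligible. In the remaining range $L_N(s)\ll C^{\delta/2}$:
for $N\ge X$ this follows from $L_N(s)=\overline{P_{a,N}(t)}$ and (\ref{LOC}),
and for $N<X$ from the trivial bound $L_N(s)\ll X$. Altogether,
\[
I(y)\ll y^{-\delta}C^{\delta/2}\log C+C^{-1}\ll C^{-\eta\delta}\log C .
\]

Since $\sum_{m<2X}|a^-(m)|m^{-1/2}\ll X$, (\ref{CNV}) now gives $\Sigma\ll C^{\eta^2-\eta\delta}\log C$.
As $\eta<\delta$, this contradicts (\ref{ONE}) for $C\ge C_0$. \qed

\subsection{Proof when zeros are absent}

Put $\eta'=\eta^3/5$. For $|u-t|\le2H$, $\log L$ is holomorphic in the open disk of center $2+\mi u$ and radius $\frac32-\theta$.
On that disk $\Re\log L\le O(\log C)$ by (\ref{CVX}); if $L$ has a pole, the hypothesis keeps it far from the disk.
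On the concentric disk of radius $\hf$, the Euler product gives $\log L\ll1$.
The Borel--Carath\'eodory theorem then gives $\log L\ll\log C$ up to the radius $\frac32-\theta-\hf\eta'$.
Hadamard's three-circles theorem improves this to $\log L\ll(\log C)^{1-c_1}$ up to the radius $\frac32-\theta-\eta'$,
with $c_1=c_1(\eta)>0$. Hence
\begin{equation}\label{LIN}
L(s)^{\pm1}\ll C^{\eta'}\qquad(\Re s\ge\hf+\theta+\eta',\ \ |\Im s-t|\le2H).
\end{equation}

Next let $\Re s\ge\hf+\theta+\eta'$ and $|\Im s-t|\le H$. In
\[
M(s)=\frac1{2\pi\mi}\int_{\Re z=2}\frac{\tilde W(z)X^z}{L(s+z)}\,\d z ,
\]
push the part $|\Im z|\le H$ of the contour to $\Re z=\eta'$.
The horizontal segments and the tails are negligible, so (\ref{LIN}) gives $M(s)\ll C^{2\eta'}$.

Finally, with $F=L$ or $F=LM$ according as $c=a$ or $c=a^\flat$,
\begin{equation}\label{MEL}
P(t)=\frac1{2\pi\mi}\int_{\Re z=2}F(\hf+\mi t+z)\,\tilde w(z)N^z\,\d z .
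\end{equation}
Pushing the part $|\Im z|\le H$ to $\Re z=\theta+\eta'$ gives
$P(t)\ll N^{\theta+\eta'}C^{3\eta'}\le N^\theta C^{4\eta'}$.
Since $N^\eta\ge X^\eta\gg C^{5\eta'}$, (\ref{QUI}) follows for $C\ge C_0$. \qed

\section{Computational aspects}\label{ALG}

Tabulating the sequences would cost (\ref{OLD}) again.
However, a spike is a large Fourier coefficient of a function whose value at any one point
involves only a few Dirichlet coefficients, and large Fourier coefficients can be found from few values.

\subsection{Finding large Fourier coefficients}

The next lemma is known. The idea is due to Goldreich and Levin \cite{GL}, and the nearly linear dependence on $\tau^{-2}$
for cyclic groups to Gilbert, Muthukrishnan and Strauss \cite{GMS}; see also \cite{HIKP}.
We prove the form that we use.

\begin{lemma}\label{SFT}
Let $Q$ be a large prime and $Q^{-1/3}\le\tau\le1$. Let $x(u)=\sum_{\nu\bmod Q}\hat x(\nu)\,e(u\nu/Q)$ satisfy $|x(u)|\le1$ on $\Z/Q\Z$.
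With $\tau^{-2}(\log Q)^{O(1)}$ operations and evaluations of $x$ to within $\tau/200$, one can output a set which,
with probability at least $1-1/Q$, contains every $\nu$ with $|\hat x(\nu)|\ge\tau$ and no $\nu$ with $|\hat x(\nu)|<\tau/2$.
\end{lemma}
Proof: let $B$ be the least power of 2 above $K\tau^{-2}\log Q$, where $K$ is a large absolute constant; thus $B<Q$.
Put $\Phi(y)=B^{-1}\sum_{0\le l<B}e(ly)$. For given $u,h$ mod $Q$, one FFT computes, for all $r$ mod $4B$ and to within $\tau/100$,
\begin{equation}\label{BKT}
Z_{u,h}(r)=\frac1B\sum_{0\le l<B}x(u+hl)\,e\Bigl(\frac{-rl}{4B}\Bigr)
=\sum_{\nu'}\hat x(\nu')\,e\Bigl(\frac{u\nu'}Q\Bigr)\,\Phi\Bigl(\frac{h\nu'}Q-\frac r{4B}\Bigr).
\end{equation}
Take $u,h$ uniform and independent. Fix $\nu$, and let $r=r(h,\nu)$ satisfy $\|h\nu/Q-r/4B\|\le1/8B$.
In the term $\nu'=\nu$ we then have $|\Phi|\ge\hf$. In any other term
$|\Phi|^2\ll\min\bigl(1,(B\,\|h(\nu'-\nu)/Q\|)^{-2}\bigr)$, which has mean $O(1/B)$ because $h(\nu'-\nu)$ is uniform mod $Q$.
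By orthogonality in $u$, and $\sum|\hat x(\nu')|^2\le1$, the sum of all terms $\nu'\ne\nu$ has mean square $O(1/B)$.
So \emph{the computed $Z_{u,h}(r)$ is within $\tau/50$ of its term $\nu'=\nu$, except with probability $O(1/(K\log Q))$.}
\smallskip

1) \emph{Location.} Compute $Z_{u,h}$, and $Z_{u+2^m,h}$ for $0\le m\le m_0=\lceil\log_2Q\rceil$.
Let $|\hat x(\nu)|\ge\tau$. With probability at least $\hf$, the statement in italics holds for all these shifts at once.
The main terms have modulus at least $\tau/2$, so the argument of $Z_{u+2^m,h}(r)/Z_{u,h}(r)$
then measures $2^m\nu/Q$ mod~1 to within $1/20$.
These measurements determine $\nu$. Start from the one at $m=m_0$. At each step down, halve the current estimate mod~1,
and keep that one of the two results which is nearer to the next measurement.
The error halves at each step, and ends below $1/2Q$.

We apply this decoding to every $r$ mod $4B$, and repeat the experiment $O(\log Q)$ times.
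This yields $O(B\log Q)$ candidates. Except with probability $1/2Q$, they include all $\nu$ with $|\hat x(\nu)|\ge\tau$.
\smallskip

2) \emph{Estimation.} Take $O(\log Q)$ fresh pairs $(u,h)$. For each candidate $\nu$ and each pair, the quotient
$|Z_{u,h}(r)/\Phi(h\nu/Q-r/4B)|$ at $r=r(h,\nu)$ is within $\tau/25$ of $|\hat x(\nu)|$ with probability at least $9/10$.
By Chernoff's bound, the medians of these quotients are that accurate for all candidates, except with probability $1/2Q$.
Keep the candidates whose median exceeds $3\tau/4$. \qed

\subsection{Finding the large values of a Dirichlet polynomial}

\begin{proposition}\label{LV}
Let $D(t)=\sum_ng(n)n^{-1/2-\mi t}$, where $|g(n)|\le G$ and $g$ is supported in $[Y/A,AY]$ for a constant $A$.
Let $Y\le C^2$ be an integer, $1\le G\le C$, $1\le V\le\sqrt Y$ and $T'\le2C$. With
\begin{equation}\label{MVT}
O_A\bigl((T'+Y)\,G^2V^{-2}(\log C)^{O(1)}\bigr)
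\end{equation}
expected operations and evaluations of $g$, one can output a set of integers in $[-T',T']$ which, with probability $1-O(C^{-2})$,
contains every such integer with $|D(j)|\ge V$ and none with $|D(j)|<V/7$.
\end{proposition}

Up to logarithms, (\ref{MVT}) is the bound that the mean value theorem \cite[chap.~7]{Mo} gives
for the \emph{number} of these integers.
\smallskip

Proof: cover $[-T',T']$ by $O(1+T'/Y)$ windows $[j_0-\hf Y,j_0+\hf Y]$, $j_0\in\Z$.
Put $\vartheta_n=(\log n)/2\pi$. For each window, Poisson summation gives
\begin{align}
f(y)&:=\sum_{j\in\Z}D(j_0+j)\,\e^{-\pi j^2/Y^2}e(jy)\label{F1}\\
&\phantom{:}=Y\sum_ng(n)\,n^{-1/2-\mi j_0}\sum_{l\in\Z}\e^{-\pi Y^2(y-\vartheta_n+l)^2}.\label{F2}
\end{align}
The $\vartheta_n$ lie in an interval of bounded length, and are spaced $\gg1/Y$ apart.
So (\ref{F2}) shows that $|f|\le A'G\sqrt Y$, for a computable $A'=A'(A)\ge1$.
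It also shows that, up to a negligible error, $f(y)$ involves only the $n$ with $\|y-\vartheta_n\|\le(\log C)/Y$.
These form $O(1)$ explicit intervals, of $O(\log C)$ integers each.
\emph{One value of $f$ therefore needs only $O(\log C)$ values of $g$.}

Choose a prime $Q\in[C^{10},2C^{10}]$, which takes expected time $(\log C)^{O(1)}$, and set $x(u)=f(u/Q)/(A'G\sqrt Y)$.
By (\ref{F1}), for $|j|\le\hf Y$ and up to a negligible error,
\[
A'G\sqrt Y\,\hat x(j)=D(j_0+j)\,\e^{-\pi j^2/Y^2},\qquad0.45<\e^{-\pi j^2/Y^2}\le1 .
\]
Apply Lemma~\ref{SFT} with $\tau=V/(3A'G\sqrt Y)$. Output $j_0+j$ for each frequency $j$ that it returns with
$|j|\le\hf Y$ and $|j_0+j|\le T'$. Each window costs $G^2YV^{-2}(\log C)^{O(1)}$, and fails with probability at most $C^{-10}$. \qed

\subsection{The algorithm: proof of Theorem~\ref{MAIN}}

A short test polynomial has low spikes, so we first amplify them by taking a power.
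Put $\eta=\eps/10$ and $Y_0=T^{1/(2-2\delta)}$. For each test polynomial $P$, of length $N$:
\smallskip

\noindent$\bullet$ let $k\ge1$ be the least integer with $Y=N^k\ge Y_0$;

\noindent$\bullet$ apply Proposition~\ref{LV} to $D=P^k$, with $V=Y^{\delta-\eta}$ and $T'=T+2H$.
\smallskip

\noindent The set $S$ is the union of the outputs, with $0$ added if $L$ has a pole.

The proposition does apply. We have $k\le2/\eta^2$, because $N\ge X$ and $Y_0\le C$. Also
\begin{equation}\label{YR}
Y_0\le Y\le\max(U,Y_0^2)\le C^2,
\end{equation}
since $k\ge2$ implies $Y\le(N^{k-1})^2<Y_0^2$.
The coefficient $g$ of $D$ is the $k$-fold Dirichlet convolution of $c(n)w(n/N)$.
So we may take $A=2^k$, and $G=C^\eta$ because $|g|\le\tau_{2dk}$.

To evaluate $g(n)$, factor $n$, read the Euler factors at its prime divisors, and form the convolutions over the divisors of $n$.
Factoring takes expected time $\exp O(\sqrt{\log n\log\log n})$, unconditionally \cite{Di}.
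So one value of $g$ has expected cost $O(C^\eta)$.
\smallskip

\emph{Correctness.} With probability at least $1-1/C$, all the $O(\log C)$ calls succeed.
Then $S$ contains every spike (\ref{SPK}) with $|j|\le T+2H$, and the first half of Proposition~\ref{CRIT}
gives the first claim. (If $L$ has a pole, zeros with $|\gamma|<H$ are covered by $0\in S$.)
Conversely, each integer returned has $|P(j)|\ge N^{\delta-\eta}/7>N^{\delta-2\eta}$.
The second half of Proposition~\ref{CRIT}, with $\theta=\delta-3\eta$, then gives a zero or pole
with real part above $\hf+\delta-3\eta$ and ordinate within $3H$ of $j$.
\smallskip

\emph{Cost.} By (\ref{MVT}) and $Y^{2\eta}\le C^{4\eta}$, one call costs $(T+Y)Y^{-2\delta}C^{7\eta}(\log C)^{O(1)}$.
By (\ref{YR}),
\[
TY^{-2\delta}\le T^{1-\delta/(1-\delta)},\qquad
Y^{1-2\delta}\ll C^{1/2-\delta+2\eta}+T^{1-\delta/(1-\delta)} .
\]
Summing over the test polynomials gives (\ref{NEW}). \qed

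\subsection{Consequences and comparisons}

1) \emph{A reported violation can be made certain.} Summing (\ref{PDEF}) at the one integer $j$ costs $O(C^{1/2+\eps})$,
and Proposition~\ref{CRIT} involves no randomness.

2) \emph{The exponents are zero-density exponents.} With $\sigma=\hf+\delta$, the exponent of $T$ in (\ref{NEW})
is $4(1-\sigma)/(3-2\sigma)$. This is the exponent in Ivi\'c's bound \cite{Iv} for the number of zeros
of a cusp form L-function with $\beta\ge\sigma$.

For $\zeta$, where $C=T$, take instead $Y_0=T^{2/(3-2\delta)}$. For small $\eta$ all lengths satisfy $N\le Y_0^{3/4}$.
Then $Y\le Y_0^{3/2}$: if $N\le Y_0^{1/2}$ because $Y\le NY_0$, and otherwise because $k=2$.
The cost becomes $T^{3(1-\sigma)/(2-\sigma)+\eps}$, with Ingham's exponent \cite{In}.

3) The table lists the exponents of $T$ for a fixed L-function.
Its first row is Voros's estimate of the index at which $\rho'$ dominates $\Lambda_n$.
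\begin{center}
\begin{tabular}{l|ccc}
zeros sought in $\Re s\ge$ & $3/5$ & $3/4$ & $7/8$\\ \hline
discretized Keiper--Li sequence \cite{V} & $21$ & $9$ & $19/3$\\
direct verification, degree $\le2$ & $1$ & $1$ & $1$\\ \hline
elliptic curve, randomized & $8/9$ & $2/3$ & $2/5$\\
elliptic curve, deterministic (Appendix) & -- & -- & $8/9$\\
$\zeta$, randomized & $6/7$ & $3/5$ & $1/3$\\
$\zeta$, deterministic (Appendix) & $18/19$ & $6/7$ & $10/13$
\end{tabular}
\end{center}

\subsection{What the test does not achieve}

The distance $\delta$ is arbitrary but fixed. The direct methods prove more, namely that the zeros lie exactly on the line,
and we do not speed up that task.

The results are asymptotic. The constants are effective but very large as they stand, and we have run no computation.

The Euler product and the bound $|\alpha_{p,j}|\le1$ are both used.
So the theorem covers neither the Davenport--Heilbronn functions nor, at present, general Maass forms.

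Finally, an empty $S$ is evidence of the same kind as a probabilistic primality test:
the chance of error is small for \emph{every} $L$, but not zero.
The Appendix obtains proofs in some cases. We do not know how to do so in degree~2 for $\delta\le\frac13$.

\subsection*{Concluding remark}

If the length $Y$ could always be taken close to $T$, or to some value between $T$ and $\sqrt C$,
the second term of (\ref{NEW}) would fall to $T^{1-2\delta}$, the size in the Density Hypothesis.
What prevents this is a test polynomial none of whose powers has a convenient length.
The same obstacle limits zero-density estimates \cite{MP}, and it would be interesting to know whether an algorithm can avoid it.

\appendix
\section*{Appendix: Deterministic variant}

Here $L$ is fixed, constants may depend on it, and $C\asymp T^d$.

\begin{theorem}\label{DET}
Let $\eps>0$, and assume one of the following.

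\noindent{\rm(a)} $L$ is $\zeta$ or a primitive Dirichlet L-function, $0<\delta<\hf$, and $\kappa=1-\delta/(2-\delta)$.

\noindent{\rm(b)} $L$ is the L-function of an elliptic curve over $\mathbb Q$, $\frac13<\delta<\hf$, and $\kappa=1/(3\delta)$.

\noindent There is an explicit deterministic algorithm that, for $T\ge T_1(L,\delta,\eps)$,
takes $O(T^{\kappa+\eps})$ bit operations and proves one of two statements:

\noindent$\bullet$ $L$ has no zero with $\beta\ge\hf+\delta$ and $T/2\le\gamma\le T$;

\noindent$\bullet$ $L$ has a zero with $\beta>\hf$ and $T/4\le\gamma\le3T$.
\end{theorem}

If GRH is true, the algorithm thus always proves the first statement, and its proof does not assume GRH.
Halving $T$ repeatedly covers all heights from $T_1$ to $T$ at the same order of cost.

For (b) we use the bound of Booker, Milinovich and Ng \cite{BMN}:
the L-function of a holomorphic newform of any level satisfies $L(\hf+\mi t)\ll(1+|t|)^{1/3+\eta}$.
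All our constants are effective in terms of the constant in that bound.

The idea is to majorize $|D|^2$ by a slowly varying function, which need only be computed on a coarse grid.
Bounding large values by short mean squares is classical, as in \cite{HB}.
Taking powers and then aggregating is also the scheme of Valiant's algorithm for finding correlations \cite{Va}.
\smallskip

Proof: let $\eta$ be small in terms of $\delta$ and $\eps$.
In case (b), moving (\ref{MEL}) to $\Re z=0$ and using $M(\hf+\mi t)\ll X\ll T^\eta$
gives $P(t)\ll T^{1/3+2\eta}$ for $|t|\le2T$.
So test polynomials with $N^{\delta-\eta}\ge T^{1/3+3\eta}$ have no spike there, and we discard them.
Those that remain have $N\le T^{1/(3\delta)+O(\eta)}$. In case (a) we keep them all.

For each remaining $P$, let $k\ge1$ be least with $Y=N^k\ge Y_1=T^{1/(4-2\delta)}$.
As before, $k\ll1$ and $Y\le\max(N,Y_1^2)$. Put
\[
D(t)=P(t)^k=\sum_ng(n)n^{-1/2-\mi t},\qquad R=\lfloor Y^{2\delta-6\eta}\rfloor ;
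\]
then $R\le Y$ and $RH=o(T)$.
The function $\phi(y)=w(2^y)$ is supported in $[-1,1]$, and $\sum_{b\in\Z}\phi(y-b)=1$. Define
\[
D_b(t)=\sum_ng(n)\,\phi(R\log n-b)\,n^{-1/2-\mi t},\qquad E(t)=\sum_b|D_b(t)|^2 .
\]
There are $O(R)$ nonzero blocks $D_b$, each supported on $O(Y/R)$ consecutive integers.
The algorithm computes $E$ on the grid ${\cal G}=\hf R\,\Z\cap[T/3,2T]$. It thereby verifies either that
$E\le2Y^{3\eta}$ on $\cal G$ for every $P$, or that $E(u)\ge Y^{3\eta}$ for some $P$ and some $u\in\cal G$.
\smallskip

1) \emph{$E$ is small on the grid.} The frequencies of $E$ lie in $[-2/R,2/R]$.
Lemma~\ref{SAM}, applied to $z\mapsto E(Rz/2)$, gives $E(t)\ll Y^{3\eta}$ on $[T/2-2H,T+2H]$.
As $D=\sum_bD_b$, the Cauchy--Schwarz inequality gives $|D(t)|^2\ll RE(t)\ll Y^{2\delta-3\eta}$ there.
Hence $|P(t)|<N^{\delta-\eta}$, and Proposition~\ref{CRIT} proves the first statement.
\smallskip

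2) \emph{$E(u)$ is large.} Write $\phi(y)=\int\hat\phi(v)\e^{-\mi vy}\d v$; by (\ref{DEC}), $\hat\phi(v)\ll\e^{-c_0\sqrt{|v|}}$.
Then $D_b(u)=\int\hat\phi(v)D(u+Rv)\e^{\mi bv}\d v$, and Parseval's identity on $\mathbb R/2\pi\Z$ gives
\[
E(u)=2\pi\int_0^{2\pi}\Bigl|\sum_{v'\in v+2\pi\Z}\hat\phi(v')D(u+Rv')\Bigr|^2\d v\ll1+\max_{|t-u|\le RH}|D(t)|^2 .
\]
So $|D(t)|^2\gg Y^{3\eta}$, and hence $|P(t)|>N^\eta$, for some $t$ with $|t-u|\le RH$.
Proposition~\ref{CRIT} with $\theta=0$ proves the second statement.
\smallskip

3) \emph{Cost.} All the $g(n)$ are found by sieving and convolution in $O(Y^{1+\eta})$ operations.
We use fast multiple evaluation, as in \cite{OS}: a sum $\sum_{r\le K}\kappa_r\,e(j\lambda_r)$ is computed for all $0\le j<J$,
with negligible error, in $(K+J)(\log T)^{O(1)}$ operations.
(Take $J$ a power of~2, round each $\lambda_r$ to a multiple of $1/J$,
expand the remaining factor to $O(\log T)$ Taylor terms, and do one FFT for each term.)

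Multiplied out, $E$ has $O(Y^2/R)$ terms, while $\cal G$ has $O(T/R)$ points. If $Y\le Y_1^2$, the cost is therefore
\begin{equation}\label{DC}
\bigl(Y^{2-2\delta}+TY^{-2\delta}\bigr)\,T^{O(\eta)}\ll T^{1-\delta/(2-\delta)+O(\eta)} .
\end{equation}
This proves (a), where $U\le Y_1^2=T^{1/(2-\delta)}$ for small $\eta$.

In case (b) there remain the lengths $Y=N>Y_1^2$, for which we compute $E$ differently.
Cut $[T/3,2T]$ into $O(1+T/R^2)$ windows $t=t_0+R^2y$, $0\le y\le1$.
In block $b$ write $n=n_b+h$, with $0\le h\ll N/R$. Then $\log n=\log n_b+h/n_b+\Delta_{b,h}$ with $\Delta_{b,h}\ll R^{-2}$, and
\[
n^{-\mi t}=n_b^{-\mi(t-t_0)}\;n^{-\mi t_0}\,z_b^{\,h}\,\exp(-\mi yR^2\Delta_{b,h}),\qquad z_b=\e^{-\mi(t-t_0)/n_b}.
\]
Expand the last factor to $O(\log T)$ Taylor terms. Up to a unimodular factor and a negligible error,
$D_b(t)$ becomes a polynomial of degree $O(\log T)$ in $y$ and $O(N/R)$ in $z_b$.
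Its squared modulus is a polynomial in $y$ and $z_b^{\pm1}$, obtained by FFT in $(N/R)(\log T)^{O(1)}$ operations.
On the window, $E$ is thus a combination of $O(\log T)$ powers of $y$, each multiplied by an exponential sum with $O(N)$ terms.
We evaluate these sums at the $O(R)$ grid points of the window.
All windows together cost
\[
N(1+T/R^2)(\log T)^{O(1)}\ll\bigl(N+TN^{1-4\delta}\bigr)\,T^{O(\eta)} .
\]
Since $4\delta-1>\delta$ and $N>T^{1/(2-\delta)}$, the second term is within the bound (\ref{DC}).
The first is at most $T^{1/(3\delta)+O(\eta)}$.
Lastly $1-\delta/(2-\delta)\le1/(3\delta)$, as this amounts to $(1-2\delta)(2-3\delta)\ge0$. This proves (b). \qed

\end{document}
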